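\documentclass{siamart251216}
\usepackage{amsmath,amssymb,amsfonts,algorithmic}
\newsiamremark{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Convergence of multigrid with multiplicative Vanka smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a smoothing property for multiplicative Vanka relaxation of discrete Stokes systems. For the undamped red-black sweep, an exact energy identity gives the smoothing factor $\mathcal O(m^{-1/2})$ after $m$ sweeps. The result covers Vanka's diagonal local matrices and, on staggered grids, exact local solves without any parameter. For sequential sweeps in an arbitrary order, with diagonal local matrices and a small damping factor $\omega$, the smoothing factor is $\mathcal O((\omega m)^{-1/2})$ for $m\le\omega^{-3}$. With sufficiently many sweeps, the W-cycle therefore converges uniformly for the marker-and-cell and Crouzeix--Raviart discretizations in two and three dimensions.
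\end{abstract}

\section{Introduction}
Vanka relaxation \cite{Vanka} has been a standard multigrid smoother for incompressible flow since 1986, see, e.g., \cite{JohnTobiska}. It visits the cells of a mesh and corrects the pressure of each cell, together with the adjacent velocities, by solving a small saddle-point system. Multigrid theory for the Stokes equations is available for other smoothers, including normal-equation, transforming, Braess--Sarazin and Uzawa-type iterations \cite{Verfurth,Wittum,BraessSarazin,Drzisga}. For the multiplicative Vanka method, to our knowledge, neither a smoothing property nor mesh-independent convergence has been proved with no-slip boundary conditions. The difficulty is that its local solves neither minimize an energy nor preserve the divergence constraint.

A related method is the postprocessing of Li, Shui and Zikatanov \cite{LSZ}. They take a coarse Galerkin solution as the initial guess in a larger space and apply a few smoothing steps. The initial error is small in a norm attached to the smoother, and the steps turn this into a small error in a stronger norm. Their analysis uses the spectrum of a symmetric positive-definite (SPD) operator, and they point out that the method does not carry over directly to saddle-point problems. We also use a two-norm argument, with an energy law instead of a spectral expansion. The norm attached to Vanka relaxation turns out to be that of a sum of the velocity and a one-sided pressure force.

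Let $K$ be the Stokes matrix and $S$ the error matrix of one sweep with damping factor $\omega$. In a mesh-dependent norm $\|\bullet\|_0$ and its dual $\|\bullet\|_*$, we prove
\begin{equation}\label{eq:intro}
\|S^mx\|_0\le C\|x\|_0,\qquad \|KS^mx\|_*\le C(\omega m)^{-1/2}\|x\|_0,
\end{equation}
with $C$ independent of the mesh-size. For red-black sweeps, \eqref{eq:intro} holds with $\omega=1$ and all $m\ge1$. For sequential sweeps in any order, it holds for small $\omega$ and $m\le\omega^{-3}$. In both cases the W-cycle has a contraction factor $\mathcal O((\omega m)^{-1/2})$ on every level once $\omega m$ is large enough. We do not prove \eqref{eq:intro} for undamped sequential sweeps.

The closest result is due to Sch\"oberl and Zulehner \cite{SZ}. They obtained the factor $\mathcal O(m^{-1/2})$ for an \emph{additive} Vanka method, rescaled so that it becomes a symmetric inexact Uzawa iteration. Manservisi \cite{Manservisi} proved convergence of Vanka-type iterations for particular choices of blocks, and Chen \cite{Chen} analyzed Schwarz smoothers that keep the constraint satisfied. For the cellwise multiplicative method, the available predictions come from local Fourier analysis on infinite or periodic grids \cite{Sivaloganathan,MO}. The recent theory of overlapping smoothers in \cite{KSA} concerns SPD matrices. In contrast, \eqref{eq:intro} applies to the unscaled multiplicative method, including boundaries and unstructured meshes.

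Several of our tools are classical. The combination of a smoothing and an approximation property is due to Hackbusch \cite{Hackbusch}, and the norms are those of \cite{Verfurth,Brenner}. Our energy identity is related to the estimates for Peaceman--Rachford splitting \cite{LionsMercier} and Robin--Schwarz methods \cite{Lions}. Monotonicity of increments was used to bound the last iterate of a splitting method in \cite{HeYuan}.

Section~\ref{sect:framework} contains the algebraic setting and the main theorems. Section~\ref{sect:examples} verifies their assumptions for two discretizations, and Section~\ref{sect:conclusion} lists what remains open.

\section{Framework of Vanka Smoothing}\label{sect:framework}
This section is purely algebraic. By $|\bullet|$ we denote the Euclidean norm, and $\|v\|_W^2=v\cdot Wv$ for an SPD matrix $W$.

\subsection{Abstract Setting}
Consider the system
\[
Kx=b,\qquad K=\begin{pmatrix}A&B^\top\\B&0\end{pmatrix},\qquad x=(u,p),
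\]
where $A$ is SPD. The pressure is split into disjoint blocks $p=(p_i)$, and $B_i$ denotes the corresponding rows of $B$. We assume that $B_i$ has full row rank. Patch $i$ consists of $p_i$ and a set $\mathcal E_i$ of velocity unknowns containing all those that occur in $B_i$. A patch is allowed to have no pressure unknown. We assume that every velocity unknown lies in exactly $n$ patches. If the velocities are attached to faces and the patches are the cells, then $n=2$.

Fix a positive diagonal matrix $D$, such as a multiple of ${\rm diag}(A)$, and let $G$ be block diagonal with blocks $B_iD^{-1}B_i^\top$. For $x=(u,p)$ and a residual $r=(r_u,r_p)$, define
\[
\|x\|_0^2=\|u\|_D^2+\|p\|_G^2,\qquad \|r\|_*^2=\|r_u\|_{D^{-1}}^2+\|r_p\|_{G^{-1}}^2 .
\]
Each patch has an SPD matrix $H_i$ on $\mathcal E_i$. The \emph{diagonal} Vanka method takes $H_i=D|_{\mathcal E_i}$, and the \emph{exact} method takes the principal submatrix $H_i=A|_{\mathcal E_i}$. Let $M_i$ be the extension by zero of
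\[
\begin{pmatrix}H_i&B_i^\top\\B_i&0\end{pmatrix}^{-1}.
\]

\begin{algorithm}[thbp]
\caption{Vanka sweep}\label{alg:sweep}
\begin{algorithmic}
\STATE \textbf{Input}: $x$, $b$, a damping factor $\omega$, a partition $\mathcal G_1,\ldots,\mathcal G_J$ of the patches;
\FOR{$j=1:J$}
\STATE $x\leftarrow x+\omega\sum_{i\in\mathcal G_j}M_i(b-Kx)$;
\ENDFOR
\STATE \textbf{Output}: $x$.
\end{algorithmic}
\end{algorithm}

The sweep in Algorithm~\ref{alg:sweep} is \emph{sequential} if each group is a single patch, and \emph{additive} if $J=1$. It is \emph{red-black} if $J=2$ and each velocity unknown lies in exactly one patch of each group. In that case the two colours are treated multiplicatively, and the patches of one colour simultaneously.

Let $S$ be the error matrix of a sweep and $S^t$ that of the sweep with the groups reversed. Since $K$ and $M_i$ are symmetric,
\begin{equation}\label{eq:reverse}
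KS=(S^t)^\top K.
\end{equation}
We say that the sweep has the \emph{smoothing factor} $\varepsilon_m$ with constant $C_S$ if, for all $x$,
\begin{equation}\label{eq:SP}
\|S^mx\|_0\le C_S\|x\|_0,\quad \|(S^t)^mx\|_0\le C_S\|x\|_0,\quad \|KS^mx\|_*\le\varepsilon_m\|x\|_0 .
\end{equation}

The change of variables $(u,p)\mapsto(D^{1/2}u,G^{1/2}p)$ preserves the patches. In the next two proofs we may therefore assume
\begin{equation}\label{eq:normal}
D=I,\qquad B_iB_i^\top=I,
\end{equation}
so that both norms are Euclidean. If $R_i$ is the coordinate projection onto $\mathcal E_i$, then $B_i^\top B_i\le R_i$, and hence $B^\top B\le nI$. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on the constants named in the statement being proved, and $X\eqsim Y$ for $X\lesssim Y\lesssim X$.

\subsection{Main Theoretical Results}
For a red-black sweep, let $H_{\rm r}$ and $H_{\rm b}$ be the direct sums of the $H_i$ over the red and the black patches. Both act on the whole velocity space.

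\begin{theorem}\label{thm:rb}
Consider a red-black sweep with $\omega=1$. Assume that, for some $\sigma\in(0,1]$,
\begin{subequations}\label{eq:rb}
\begin{align}
\sigma D\le H_{\rm r},H_{\rm b}&\le\sigma^{-1}D,& H_{\rm r}+H_{\rm b}-A&\ge\sigma D,\label{eq:rb1}\\
A\pm(H_{\rm r}-H_{\rm b})&\ge\sigma A,& B^\top G^{-1}B&\le\sigma^{-1}A.\label{eq:rb2}
\end{align}
\end{subequations}
Then \eqref{eq:SP} holds for all $m\ge1$ with $\varepsilon_m=Cm^{-1/2}$, where $C$ and $C_S$ depend only on $\sigma$.
\end{theorem}
\begin{proof}
We use \eqref{eq:normal}. Let $x^k=(u^k,p^k)$ be the error after $k$ half-sweeps. In this proof, the subscript $k$ in $H_k$, $B_k$ and $p_k$ refers to the colour of half-sweep $k$, and $k=0$ has the colour of $k=2$. Patches of one colour are disjoint, so $B_kB_k^\top=I$. Put $f^k=B_k^\top p^k_k$. A half-sweep changes only the pressures of its own colour. Hence, for $k\ge1$, we have $B^\top p^k=f^k+f^{k-1}$ and $|p^k|^2=|f^k|^2+|f^{k-1}|^2$, and the local problems read
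\begin{equation}\label{eq:half}
H_k(u^k-u^{k-1})+Au^{k-1}+f^k+f^{k-1}=0,\qquad B_ku^k=0 .
\end{equation}

\emph{Step 1: the energy identity.} Define
\[
y^k=H_ku^k+f^k,\qquad Z=H_{\rm r}+H_{\rm b}-A.
\]
By \eqref{eq:rb1}, $\sigma I\le Z\le2\sigma^{-1}I$ and $A\le2\sigma^{-1}I$. For $k\ge1$, the constraint in \eqref{eq:half} gives $f^k\cdot u^k=0$. Thus $\|y^k\|_{H_k^{-1}}^2=\|u^k\|_{H_k}^2+\|f^k\|_{H_k^{-1}}^2$, and
\begin{equation}\label{eq:equiv}
|y^k|\eqsim|u^k|+|f^k|,\qquad k\ge1.
\end{equation}
The first equation in \eqref{eq:half} says that $y^{k+1}=(H_{k+1}-A)u^k-f^k$. Therefore
\begin{equation}\label{eq:wave}
y^{k+1}+y^k=Zu^k,\qquad k\ge0.
\end{equation}
We multiply \eqref{eq:wave} by $Z^{-1}(y^{k+1}-y^k)$ and use $f^k\cdot u^k=0$ to obtain
\begin{equation}\label{eq:energy}
\begin{aligned}
\|y^{k+1}\|_{Z^{-1}}^2-\|y^k\|_{Z^{-1}}^2&=(y^{k+1}-y^k)\cdot u^k\\
&=-u^k\cdot(A+H_k-H_{k+1})u^k,\qquad k\ge1.
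\end{aligned}
\end{equation}
By \eqref{eq:rb2}, the right-hand side is at most $-\sigma\|u^k\|_A^2$. Since $|y^1|+|f^0|\lesssim|x^0|$, it follows from \eqref{eq:equiv} that
\begin{equation}\label{eq:bounded}
\sup_{k\ge0}|x^k|^2+\sum_{k\ge1}\|u^k\|_A^2\lesssim|x^0|^2 .
\end{equation}
The assumptions are symmetric in the two colours, so this proves the first two bounds in \eqref{eq:SP}.

\emph{Step 2: the increments are monotone.} Let $d^k=u^{k+1}-u^k$. By \eqref{eq:wave}, $y^{k+2}-y^k=Zd^k$. The differences $x^{k+2}-x^k$ also satisfy \eqref{eq:half}, so \eqref{eq:equiv} and \eqref{eq:energy} apply to them. This yields
\begin{equation}\label{eq:monotone}
|f^{k+2}-f^k|\lesssim|d^k|,\qquad \|d^{k+1}\|_Z\le\|d^k\|_Z,\qquad k\ge1.
\end{equation}

\emph{Step 3: the increments are square summable.} Let $k\ge2$ and $s_k=f^{k-1}\cdot u^k$. Using $f^k\cdot u^k=f^{k+1}\cdot u^{k+1}=0$, we find
\[
(f^{k+1}+f^k)\cdot d^k=s_{k+1}-s_k-(f^{k+1}-f^{k-1})\cdot u^k .
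\]
The vector $f^{k+1}-f^{k-1}$ lies in the range of $B_{k+1}^\top$. Hence \eqref{eq:monotone} and \eqref{eq:rb2} give
\[
|(f^{k+1}-f^{k-1})\cdot u^k|\le|f^{k+1}-f^{k-1}|\,|Bu^k|\lesssim|d^{k-1}|\,\|u^k\|_A .
\]
Testing \eqref{eq:half} at index $k+1$ with $d^k$, we arrive at
\[
\sigma|d^k|^2\le C\|u^k\|_A\big(|d^k|+|d^{k-1}|\big)+s_k-s_{k+1}.
\]
We sum this over a finite range of $k$ and apply Young's inequality. By \eqref{eq:bounded}, $|d^1|^2+\sup_k|s_k|\lesssim|x^0|^2$, and so $\sum_{k\ge1}|d^k|^2\lesssim|x^0|^2$. Together with \eqref{eq:monotone}, this shows that
\begin{equation}\label{eq:decay}
k|d^k|^2\lesssim|x^0|^2,\qquad k\ge1.
\end{equation}

\emph{Step 4: the residual.} For $k\ge2$, \eqref{eq:half} implies
\[
Au^k+B^\top p^k=(A-H_k)d^{k-1},\qquad B_ku^k=0,\qquad B_{k-1}u^k=B_{k-1}d^{k-1}.
\]
Thus $|Kx^k|\lesssim|d^{k-1}|$. Taking $k=2m$ and using \eqref{eq:decay} finishes the proof.
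\end{proof}

\begin{remark}
For the diagonal method, \eqref{eq:rb} reduces to the bound on $B$ and $\lambda_{\max}(D^{-1}A)\le2-\sigma$. The latter is the convergence condition of the Jacobi iteration for $A$ alone, and the threshold $2$ cannot be raised. Indeed, if $Bv=0$ and $Av=\lambda Dv$, then each half-sweep multiplies the error $(v,0)$ by $1-\lambda$.
\end{remark}

The next theorem needs no colouring. Two patches are called \emph{coupled} if $K$ has a nonzero entry between an unknown of one and an unknown of the other.

\begin{theorem}\label{thm:seq}
Consider the diagonal method with arbitrary groups. Assume that $\lambda_{\max}(D^{-1}A)\le\lambda<3$ and that each patch is coupled to at most $N$ patches. Then there are $\omega_0,C,C_S>0$, depending only on $\lambda,n,N$, such that \eqref{eq:SP} holds with
\[
\varepsilon_m=C(\omega m)^{-1/2}\qquad\text{for }0<\omega\le\omega_0,\quad1\le m\le\omega^{-3}.
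\]
For the additive sweep, the upper bound on $m$ is not needed.
\end{theorem}
\begin{proof}
Under \eqref{eq:normal}, a direct inversion gives
\[
M_i=\begin{pmatrix}R_i-B_i^\top B_i&B_i^\top\\B_i&-I\end{pmatrix},\qquad
M:=\sum_iM_i=\begin{pmatrix}nI-B^\top B&B^\top\\B&-I\end{pmatrix}.
\]
We use the inner product $(x,x')_E=u\cdot u'+n\,p\cdot p'$. Let $r=Kx$, so that $r_u=Au+B^\top p$ and $r_p=Bu$. Then
\[
r_u\cdot u=\|u\|_A^2+r_p\cdot p,\qquad Br_u\cdot p=|r_u|^2-r_u\cdot Au.
\]
The terms $r_p\cdot p$ cancel in the following computation:
\begin{align*}
(Mr,x)_E&=n\,r_u\cdot u-Br_u\cdot r_p+|r_p|^2+n(Br_u-r_p)\cdot p\\
&=n\|u\|_A^2-n\,r_u\cdot Au+n|r_u|^2-Br_u\cdot r_p+|r_p|^2 .
\end{align*}
Since $|Au|\le\sqrt\lambda\|u\|_A$ and $|Br_u|\le\sqrt n|r_u|$, completing the squares yields
\begin{equation}\label{eq:coercive}
(Mr,x)_E\ge\frac{n(3-\lambda)}4|r_u|^2+\Big(|r_p|-\frac{\sqrt n}2|r_u|\Big)^2\ge c|r|^2,
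\end{equation}
with $c=c(\lambda,n)>0$.

Let $\omega z_i$ be the correction made by patch $i$ in a sweep with initial error $x$. Write $j\prec i$ if patch $j$ belongs to an earlier group than patch $i$. Then
\[
Sx=x-\omega\sum_iz_i,\qquad z_i=M_ir-\omega\sum_{j\prec i}M_iKz_j .
\]
The matrices $M_i$ and $K$ are uniformly bounded, and $M_iKz_j=0$ unless $i$ and $j$ are coupled. Therefore
\[
\sum_i|z_i-M_ir|^2\lesssim\omega^2\sum_j|z_j|^2,\qquad\sum_i|M_ir|^2\lesssim|r|^2.
\]
For small $\omega_0$, these imply $\sum_i|z_i-M_ir|^2\lesssim\omega^2|r|^2$. Each unknown lies in at most $n$ patches, and so
\[
Sx=x-\omega Mr+\omega^2e,\qquad|e|\lesssim|r| .
\]
Using \eqref{eq:coercive} and Young's inequality, and decreasing $\omega_0$ if necessary, we get
\begin{equation}\label{eq:almost}
\begin{aligned}
\|Sx\|_E^2&\le\|x\|_E^2-2c\omega|r|^2+C\omega^2|r|^2+C\omega^2|r|\,\|x\|_E\\
&\le(1+C'\omega^3)\|x\|_E^2-c\omega|Kx|^2 .
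\end{aligned}
\end{equation}
The same estimate holds for $S^t$. Hence $S^j$ and $(S^t)^j$ are uniformly bounded for $j\le m\le\omega^{-3}$, and summing \eqref{eq:almost} gives $\omega\sum_{j<m}|KS^jx|^2\lesssim|x|^2$. By \eqref{eq:reverse},
\[
|KS^mx|=\big|\big((S^t)^{m-j}\big)^\top KS^jx\big|\lesssim|KS^jx|,\qquad0\le j<m.
\]
Thus $\omega m|KS^mx|^2\lesssim|x|^2$. For the additive sweep $e=0$, so \eqref{eq:almost} holds with $C'=0$ and $m$ is unrestricted.
\end{proof}

\begin{remark}
For pairs such as Taylor--Hood, the number of patches containing a velocity unknown is not constant. It can be made constant by adding patches that consist of a single velocity unknown. Theorem~\ref{thm:seq} then applies to the Vanka sweep supplemented by these point relaxations.
\end{remark}

We now consider matrices $K_\ell$ on levels $\ell=0,1,\ldots$, with prolongations $P_\ell$ from level $\ell-1$ to level $\ell$. The kernel of $K_\ell$ consists of the constant pressures. It is fixed by every sweep, and we assume that $P_\ell$ preserves it. From now on, errors are taken modulo this kernel, with the quotient norm, and residuals are orthogonal to it. The estimates \eqref{eq:SP} remain valid, and $K_\ell$ becomes invertible.

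The following assumption resembles the high-frequency condition in \cite{LSZ}. Its last term says that the error of the coarse solution is small in the norm of the smoother.

\begin{assumption}\label{assump:hf}
Let $Q_\ell=K_{\ell-1}^{-1}P_\ell^\top K_\ell$ and $C_\ell=K_\ell^{-1}-P_\ell K_{\ell-1}^{-1}P_\ell^\top$. There is a constant $C_A$ such that, for all $\ell\ge1$ and all arguments,
\[
\|P_\ell y\|_0\le C_A\|y\|_0,\qquad\|Q_\ell x\|_0\le C_A\|x\|_0,\qquad\|C_\ell r\|_0\le C_A\|r\|_* .
\]
\end{assumption}

\begin{algorithm}[thbp]
\caption{W-cycle $W_\ell(x,b)$}\label{alg:W}
\begin{algorithmic}
\STATE \textbf{Input}: $x$ and $b$ on level $\ell$; if $\ell=0$, return $K_0^{-1}b$;
\STATE set $c=P_\ell^\top(b-K_\ell x)$ and $y=W_{\ell-1}(W_{\ell-1}(0,c),c)$;
\STATE $x\leftarrow x+P_\ell y$;
\STATE apply $m$ sweeps of Algorithm~\ref{alg:sweep} to $x$;
\STATE \textbf{Output}: $x$.
\end{algorithmic}
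\end{algorithm}

\begin{corollary}\label{cor:mg}
Let Assumption~\ref{assump:hf} hold, and let \eqref{eq:SP} hold on every level.
\begin{enumerate}
\item[(1)] Start from the coarse solution $P_\ell K_{\ell-1}^{-1}P_\ell^\top b$ and apply $m$ sweeps. The remaining error $x=(u,p)$ satisfies
\[
\|K_\ell x\|_*\le C_A\varepsilon_m\|b\|_*,\qquad\|u\|_A\le C_A(C_S\varepsilon_m)^{1/2}\|b\|_* .
\]
\item[(2)] If $4C_A^3C_S\varepsilon_m\le1$, then on every level Algorithm~\ref{alg:W} multiplies the $\|\bullet\|_*$-norm of the residual by at most $2C_A\varepsilon_m$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) the error is $x=S^mC_\ell b$. This gives the first bound and $\|x\|_0\le C_SC_A\|b\|_*$. With $r=K_\ell x$, the second bound follows from
\[
\|u\|_A^2=r_u\cdot u-r_p\cdot p\le\|r\|_*\|x\|_0.
\]

For (2), let $F_\ell$ map the initial residual of a cycle to the final one, so that $F_0=0$. In Algorithm~\ref{alg:W} we have $y=K_{\ell-1}^{-1}(I-F_{\ell-1}^2)c$. By \eqref{eq:reverse},
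\[
F_\ell=K_\ell S^mC_\ell+\big((S^t)^m\big)^\top Q_\ell^\top F_{\ell-1}^2P_\ell^\top .
\]
Transposition turns bounds in $\|\bullet\|_0$ into bounds in $\|\bullet\|_*$. Hence
\[
\|F_\ell\|_*\le C_A\varepsilon_m+C_SC_A^2\|F_{\ell-1}\|_*^2,
\]
and the claim follows by induction.
\end{proof}

\section{Examples of Vanka-based Multigrid}\label{sect:examples}
Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a convex polygon or polyhedron. We consider
\begin{equation}\label{eq:Stokes}
-\Delta u+\nabla p=f,\quad{\rm div}\,u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with all pressures normalized to mean zero. Let $(\bullet,\bullet)$ and $\|\bullet\|$ denote the $L^2$ inner product and norm, and $|\bullet|_1$ the broken $H^1$ seminorm. By \cite{KO,Dauge}, $\|u\|_{H^2}+\|p\|_{H^1}\lesssim\|f\|$.

In both examples the meshes are nested, $h_{\ell-1}\eqsim h_\ell$, and the pressures are piecewise constant. The velocity unknowns lie on interior faces and define a function space $V_\ell$. The patches are the cells. The prolongation is $P_\ell(v,q)=(Jv,q)$, with $J:V_{\ell-1}\to V_\ell$ specified below. We take $D={\rm diag}(A)/\alpha$ with a fixed under-relaxation parameter $\alpha>0$. Then the diagonal entries of $D$ and $G$ are comparable to $h^{d-2}$ and $h^d$, where $h=h_\ell$. Consequently,
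\begin{equation}\label{eq:scaling}
\begin{gathered}
\|(u,p)\|_0\eqsim h^{-1}\|u\|+\|p\|,\qquad\|u\|_A\eqsim|u|_1,\\
B^\top G^{-1}B\lesssim A\lesssim D .
\end{gathered}
\end{equation}
Constants in this section are independent of $\ell$, $m$, $\omega$ and the ordering. By $(u_\ell(f),p_\ell(f))$ we denote the discrete solution with load $(v,q)\mapsto(f,v)$. The next lemma is the usual route to the approximation property, cf.~\cite{Verfurth,Brenner}.

\begin{lemma}\label{lem:approx}
Assumption~\ref{assump:hf} holds if the following are true on all levels.
\begin{enumerate}
\item[(a)] If $K_\ell(u,p)=r$, then $|u|_1+\|p\|\lesssim\sup_{(v,q)}r(v,q)/(|v|_1+\|q\|)$.
\item[(b)] For $f\in L^2(\Omega)^d$, the solution of \eqref{eq:Stokes} satisfies
\[
\|u-u_\ell(f)\|+h|u-u_\ell(f)|_1+h\|p-p_\ell(f)\|\lesssim h^2\|f\|.
\]
\item[(c)] For $v\in V_{\ell-1}$ and $w\in(H^2\cap H^1_0)^d$, we have $\|Jv\|\lesssim\|v\|$ and
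\[
\|Jv-v\|\lesssim\min\big\{h|v|_1,\ \|v-w\|+h|v-w|_1+h^2\|w\|_{H^2}\big\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $P_\ell$ follows from (c) and \eqref{eq:scaling}. Conditions (b) and (c) also give
\begin{equation}\label{eq:Jsmooth}
\|(J-I)u_{\ell-1}(\varphi)\|\lesssim h^2\|\varphi\|,\qquad\varphi\in L^2(\Omega)^d.
\end{equation}
Write a residual as $r(v,q)=(f,v)+(g,q)$, with $f\in V_\ell$ and a discrete pressure $g$. Then $\|r\|_*\eqsim h\|f\|+\|g\|$. We split
\begin{align*}
(u^h,p^h)&:=K_\ell^{-1}r=(u_\ell(f),p_\ell(f))+(\hat u,\hat p),\\
(u^H,p^H)&:=K_{\ell-1}^{-1}P_\ell^\top r=(u_{\ell-1}(f),p_{\ell-1}(f))+(\tilde u,\tilde p).
\end{align*}
The loads of $(\hat u,\hat p)$ and $(\tilde u,\tilde p)$ are $(g,q)$ and $(f,Jv-v)+(g,q)$, respectively. By (a) and (c), $\|\hat p\|+|\tilde u|_1+\|\tilde p\|\lesssim\|r\|_*$. For $\varphi\in L^2(\Omega)^d$, the symmetry of $K_\ell$ and $K_{\ell-1}$, (b) and \eqref{eq:Jsmooth} yield
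\[
(\varphi,\hat u-\tilde u)=\big(g,p_\ell(\varphi)-p_{\ell-1}(\varphi)\big)-\big(f,(J-I)u_{\ell-1}(\varphi)\big)\lesssim h\|r\|_*\|\varphi\|.
\]
Combining these bounds with (b), (c) and \eqref{eq:Jsmooth}, we obtain
\[
\|u^h-u^H\|+\|Ju^H-u^H\|+h\|p^h-p^H\|\lesssim h\|r\|_* .
\]
This proves the bound on $C_\ell$. For $r=K_\ell x$ it also gives $\|Q_\ell x\|_0\lesssim\|x\|_0+\|K_\ell x\|_*\lesssim\|x\|_0$.
\end{proof}

\subsection{Marker-and-Cell Scheme}
Let $\Omega=(0,1)^d$ be divided into cubes of side $h=2^{-\ell-1}$, coloured like a checkerboard. The component $u_i$ has one unknown at the centre of each interior face normal to the $i$-th axis. We identify it with the continuous multilinear function on the tensor grid formed by these points and $\partial\Omega$ that vanishes on $\partial\Omega$. The operator $J$ is nodal interpolation.

Let $L_j$ be the negative second difference in direction $j$. On grid lines it is $h^{-2}{\rm tridiag}(-1,2,-1)$. For $j\ne i$, the first and last diagonal entries are $3h^{-2}$, because the wall is at distance $h/2$. With $L=\sum_jL_j$ and $(u,v)_h=h^du\cdot v$, the marker-and-cell (MAC) matrices are given by the forms
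\[
a_h(u,v)=(Lu,v)_h,\qquad b_h(v,q)=(v,\nabla_hq)_h,
\]
where $\nabla_h$ is the difference quotient across interior faces.

\begin{theorem}\label{thm:MAC}
Let the MAC scheme be smoothed by one of the following sweeps:
\begin{enumerate}
\item[(1)] red-black, with exact local matrices and $\omega=1$;
\item[(2)] red-black, with diagonal local matrices, $\alpha<1$ and $\omega=1$;
\item[(3)] any ordering, with diagonal local matrices, $\alpha\le1$, $\omega\le\omega_0$ and $m\le\omega^{-3}$.
\end{enumerate}
There are constants $\omega_0$, $m_0$ and $C$, independent of the level and of the ordering, such that for $\omega m\ge m_0$ the W-cycle contracts the residual by the factor $C(\omega m)^{-1/2}<1$.
\end{theorem}
\begin{proof}
\emph{Smoothing.} The matrix $A$ is diagonally dominant, so $\lambda_{\max}(D^{-1}A)\le2\alpha$. In view of \eqref{eq:scaling}, Theorem~\ref{thm:rb} applies in case (2) and Theorem~\ref{thm:seq} in case (3).

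In case (1) we take $\alpha=1$, drop the factor $h^{d-2}$, and write $A=N_{\rm r}+N_{\rm b}+A'$. The quadratic form of $N_c$ is the sum of the squared differences between opposite faces of the cells of colour $c$, with the value zero on boundary faces. The matrix $A'$ collects the terms $L_j$ with $j\ne i$ and is diagonally dominant. We have ${\rm diag}(N_c)=I$, $0\le N_c\le2I$ and $H_c={\rm diag}(A)+N_c-I$. Hence $H_c\eqsim D$ and
\begin{gather*}
H_{\rm r}+H_{\rm b}-A=2I+2\,{\rm diag}(A')-A'\ge2I,\\
A+H_{\rm r}-H_{\rm b}=2N_{\rm r}+A'.
\end{gather*}
A difference across a black cell equals the parallel difference across a laterally adjacent red cell, plus at most two differences that occur in $A'$. Thus $N_{\rm b}\lesssim N_{\rm r}+A'$, and so $A\lesssim2N_{\rm r}+A'$. The same holds with the colours exchanged, which verifies \eqref{eq:rb}.

\emph{Approximation.} We check the conditions of Lemma~\ref{lem:approx}. Condition (a) follows from the uniform inf-sup stability of the MAC scheme \cite{SS}.

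For (b), let $a(u,v)=(\nabla u,\nabla v)$ and $b(v,q)=-({\rm div}\,v,q)$. The matrices $L_j$ commute, and $0<h^2L_j\le4I$. In direction $j$, the one-dimensional stiffness and mass matrices are $hL_j$ and $h(I-h^2L_j/6)$. For $j\neq i$, the integrals over the cell intervals are given by $h(I-h^2L_j/8)$. Hence, for discrete arguments,
\begin{align*}
a(u,v)&=\sum_j\Big(L_j\prod_{l\ne j}(I-h^2L_l/6)u,v\Big)_h,\\
b(v,q)&=\sum_i\Big(\prod_{j\ne i}(I-h^2L_j/8)v_i,(\nabla_hq)_i\Big)_h .
\end{align*}
Let $\mathcal K$ and $\mathcal K_h$ be the continuous and the discrete saddle-point forms. For $z=(u,p)$, put $\|z\|_1=|u|_1+\|p\|$ and, if $z$ is discrete, $[z]=\|Lu\|_h+\|\nabla_hp\|_h$. The formulas above imply, for discrete $z$ and $w$,
\begin{equation}\label{eq:crime}
|(\mathcal K-\mathcal K_h)(z,w)|\lesssim h^2[z][w],\qquad h[w]\lesssim\|w\|_1 .
\end{equation}

Now let $z$ solve \eqref{eq:Stokes}, and let $z_h=(u_\ell(f),p_\ell(f))$. Let $\tilde z$ consist of the $a$-orthogonal projection $\tilde u$ of $u$ and the cell averages of $p$. Then $\|z-\tilde z\|_1\lesssim h\|f\|$. Moreover $a(\tilde u,v)=-(\Delta u,v)$, and the matrix of $a$ commutes with $L$ and is spectrally equivalent to it. Therefore $[\tilde z]\lesssim\|f\|$. For discrete $w$, \eqref{eq:crime} gives
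\[
\mathcal K_h(z_h-\tilde z,w)=\mathcal K(z-\tilde z,w)+(\mathcal K-\mathcal K_h)(\tilde z,w)\lesssim h\|f\|\,\|w\|_1 .
\]
By (a) and \eqref{eq:crime}, $\|z-z_h\|_1\lesssim h\|f\|$ and $[z_h]\lesssim\|f\|$. Finally, let $\zeta$ solve \eqref{eq:Stokes} with load $\varphi$, and define $\tilde\zeta$ in the same way as $\tilde z$. Then
\[
(\varphi,u-u_\ell(f))=\mathcal K(z-z_h,\zeta-\tilde\zeta)+(\mathcal K_h-\mathcal K)(z_h,\tilde\zeta)\lesssim h^2\|f\|\,\|\varphi\|,
\]
which completes (b).

For (c), note that $V_{\ell-1}$ and $V_\ell$ consist of multilinear functions on the uniform lattice of width $h/2$. For any such function $g$ vanishing on $\partial\Omega$, local scaling gives $\|Jg\|\lesssim\|g\|$ and $\|Jg-g\|\lesssim h|g|_1$. If $g$ is the lattice interpolant of $w$, then $Jg$ is its interpolant in $V_\ell$, and
\[
\|Jv-v\|\le\|(J-I)(v-g)\|+\|Jg-g\|\lesssim\|v-w\|+h^2\|w\|_{H^2}.
\]
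The theorem now follows from Corollary~\ref{cor:mg}.
\end{proof}

Case (1) involves no relaxation parameter. In case (3), the choice $\omega=m^{-1/3}$ is admissible for all large $m$ and gives the contraction factor $\mathcal O(m^{-1/3})$.

\subsection{Crouzeix--Raviart Element}
Let the meshes be shape-regular, quasi-uniform triangulations of $\Omega$ with more than one simplex. The space $V_\ell$ consists of the piecewise linear vector fields that are continuous at the barycentres of interior faces and vanish at those of boundary faces. The matrices come from the broken versions of $a$ and $b$. At the barycentre of each fine interior face, $Jv$ is the average of the two one-sided values of $v$.

\begin{theorem}\label{thm:CR}
The conclusion of Theorem~\ref{thm:MAC} holds for the Crouzeix--Raviart element with diagonal local matrices and either of the following sweeps:
\begin{enumerate}
\item[(1)] red-black, with $\alpha\le2/(d+1)$ and $\omega=1$, if the simplices of each mesh can be two-coloured so that face neighbours differ;
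\item[(2)] any ordering, with $\alpha\le3/(d+1)$, $\omega\le\omega_0$ and $m\le\omega^{-3}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A_T$ be the scalar stiffness matrix of a simplex $T$. The matrix ${\rm diag}(A_T)^{-1}A_T$ has trace $d+1$ and $d\ge2$ positive eigenvalues. By shape regularity, these are bounded below by some $c>0$. Its largest eigenvalue is therefore at most $d+1-c$, and assembly gives $\lambda_{\max}(D^{-1}A)\le\alpha(d+1-c)$. Together with \eqref{eq:scaling}, this verifies the assumptions of Theorem~\ref{thm:rb} in case (1) and of Theorem~\ref{thm:seq} in case (2).

Conditions (a) and (b) of Lemma~\ref{lem:approx} are the stability and error estimates of \cite{CR} under $H^2\times H^1$ regularity. For (c), the values of $Jv-v$ at fine face barycentres are bounded by the jumps of $v$. Hence
\[
\|Jv-v\|^2\lesssim h\sum_F\|[v]\|_{L^2(F)}^2,
\]
where $F$ runs over the coarse faces and $[v]=v$ on $\partial\Omega$. Each jump has mean zero on $F$ and equals $[v-w]$. The trace, Poincar\'e and inverse inequalities now give all the bounds in (c), and Corollary~\ref{cor:mg} applies.
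\end{proof}

A triangulation of a convex polygon can be two-coloured exactly when all interior vertices have even degree. This property is preserved when each triangle is divided into four congruent ones. Case (2) needs no such condition, and for $d=2$ it allows the unmodified diagonal $\alpha=1$.

\begin{remark}
Part (1) of Corollary~\ref{cor:mg} gives a Stokes counterpart of the postprocessing in \cite{LSZ}. For the load $f$ we have $\|b\|_*\lesssim h\|f\|$. For any of the sweeps in Theorems~\ref{thm:MAC} and~\ref{thm:CR}, the velocity $u^{(m)}$ obtained by smoothing the coarse solution therefore satisfies
\[
|u_\ell(f)-u^{(m)}|_1\lesssim(\omega m)^{-1/4}h\|f\| .
\]
We make no corresponding claim for the pressure in $L^2$.
\end{remark}

\section{Concluding Remarks}\label{sect:conclusion}
We proved a smoothing property for multiplicative Vanka relaxation, and deduced uniform convergence of the W-cycle for the MAC and Crouzeix--Raviart discretizations. The red-black result needs no damping and rests on the identity \eqref{eq:energy}. The result for arbitrary orderings needs a damping factor that decreases with the number of sweeps. Undamped sequential sweeps, exact local solves on general meshes, the unmodified sweep for Taylor--Hood elements and the V-cycle are not covered. We have not estimated the threshold $m_0$, and the paper contains no numerical experiments.

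\end{document}
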